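\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\numberwithin{Theorem}{section}
\numberwithin{equation}{section}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dual}{^{\langle p-1\rangle}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Metric projections and Beurling's theorem in the Bergman spaces $A^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aleman, Richter and Sundberg proved that a shift-invariant subspace $M$ of the Bergman space $A^2$ can be recovered from $M\ominus zM$. We extend this theorem to $A^p$ for all $1<p<\infty$ and to subspaces of every index, finite or infinite. Namely, $M$ is uniquely determined by the set of its elements that are Birkhoff-James orthogonal to $zM$, and it is generated from that set by multiplication and division by $z$. The proof rests on a single inequality for subharmonic functions, and for $p=2$ it is a short proof of the original theorem. We also show that the other natural generator, the metric projection of $1$ onto $M$, can fail. For every sufficiently large $p$ this projection can have an extra zero, even when $M$ is defined by a finite zero set. This disproves a guess of B\'en\'eteau, Cheng, Felder, Khavinson, Manolaki and Maronikolakis, who showed that in $H^p$ the projection generates $M$.
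\end{abstract}

\section{Introduction}\label{intro}

A closed subspace $M$ of a space of analytic functions on the unit disk $\D$ is called \textit{invariant} if $zM\subseteq M$. Its \textit{index} is the dimension of $M/zM$, and $[E]$ denotes the smallest invariant subspace containing a set $E$. By Beurling's theorem, a nonzero invariant subspace of the Hardy space $H^2$ is generated by a single function. If that function does not vanish at the origin, it can be found in two equivalent ways: by projecting $1$ onto $M$, or by taking a vector of $M$ orthogonal to $zM$. Outside Hilbert space, orthogonal projections are replaced by nonlinear metric projections, and the two constructions separate.

B\'en\'eteau, Cheng, Felder, Khavinson, Manolaki and Maronikolakis \cite{BCFKMM} carried out the first construction in $H^p$ for $1<p<\infty$. If $J$ is a nonconstant inner function with $J(0)\ne0$, they showed that the metric projection of $1$ onto $JH^p$ is $1-(1-\overline{J(0)}J)^{2/p}$, and that this function generates $JH^p$. They asked whether metric projections can lead to Beurling's theorem without a reduction to $p=2$. They also asked what happens in the Bergman spaces
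\[
A^p:=\Big\{F\in\operatorname{Hol}(\D):\ \|F\|^p:=\int_\D|F|^p\,dA<\infty\Big\},
\]
where $dA$ is normalized area measure. Their guess \cite[Remark 5.5]{BCFKMM} is that, for an $A^p$-inner function $G$, the metric projection of $1$ onto $[G]$ is $G$ times a cyclic vector.

Invariant subspaces of $A^p$ can have any index \cite{ABFP,HRS}, so one function cannot describe them all. Following the work on contractive divisors in \cite{Hed,DKSS1,DKSS2}, Aleman, Richter and Sundberg \cite{ARS} found the right statement for $p=2$: every invariant subspace of $A^2$ satisfies $M=[M\ominus zM]$. Other proofs and weighted versions appear in \cite{Shi1,Shi2,MR}; see also \cite{LXY}. These are Hilbert space arguments. For $p\neq2$, it is shown in \cite{ARS} that a singly generated subspace is generated by its extremal function (see also \cite{Ab}), but we know of no counterpart of $M=[M\ominus zM]$ for subspaces of higher index. The natural replacement for $M\ominus zM$ is the \textit{wandering set}
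\[
W(M):=\{G\in M:\ \|G\|\le\|G+zF\|\ \text{ for all }F\in M\}.
\]
It consists of the errors made in projecting elements of $M$ onto $zM$, and in general it is not a linear space. We address two questions:
\begin{itemize}
\item[-] Does $W(M)$ determine $M$?
\item[-] Is the metric projection of $1$ onto $[G]$ equal to $G$ times a cyclic vector?
\end{itemize}
The answer to the first is yes, for all $1<p<\infty$ and every index (Theorem \ref{main}). For $p=2$ this statement is equivalent to the theorem of Aleman, Richter and Sundberg. The answer to the second is no for all sufficiently large $p$ (Theorem \ref{extra}). So it is the second of the two classical constructions that survives in $A^p$.

The sections are arranged as follows:
\begin{itemize}
\item[-] Section \ref{prelim} recalls Birkhoff-James orthogonality and proves the inequality for subharmonic functions that takes the place of Hilbert space methods.
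\item[-] Section \ref{wand} proves that $W(M)$ determines $M$ and explains how to rebuild $M$ from it.
\item[-] Section \ref{proj} constructs metric projections of $1$ with extra zeros, with consequences for distances and for optimal polynomial approximants.
\item[-] Section \ref{concl} collects remarks and the questions that remain open.
\end{itemize}

\section{Preliminaries: Birkhoff-James orthogonality and the Berezin transform}\label{prelim}

Throughout, $1<p<\infty$, $q=p/(p-1)$, and $m$ is normalized arc length on the unit circle $\T$. Integrals against $dA$ are over $\D$ unless indicated. An invariant subspace is preserved by multiplication by any function analytic on a neighborhood of $\overline\D$.

We write $G\perp_pF$ if $\|G+cF\|\ge\|G\|$ for all scalars $c$, and we put $G\dual:=|G|^{p-2}\overline G$. This function belongs to $L^q$ and depends continuously on $G\in L^p$.

\begin{Theorem}[James \cite{Jam}]\label{james}
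For $F,G\in L^p$, we have $G\perp_pF$ if and only if $\int G\dual F\,dA=0$.
\end{Theorem}

Since $L^p$ is uniformly convex, each coset of a closed subspace $Y$ has exactly one element of least norm. It is the only element of the coset that is orthogonal to $Y$.

For $\lambda\in\D$ we write
\[
a:=1-|\lambda|^2,\qquad b_\lambda(z):=\frac{\lambda-z}{1-\bar\lambda z},\qquad |b_\lambda'(z)|^2=\frac{a^2}{|1-\bar\lambda z|^4}.
\]
The \textit{Berezin transform} of $\omega\in L^1$ is
\[
\B\omega(\lambda):=\int\omega\,|b_\lambda'|^2\,dA=\int\omega\circ b_\lambda\,dA.
\]
For fixed $\lambda$, the expression $(\B|F|^p(\lambda))^{1/p}$ is an equivalent norm on $A^p$.

\begin{Lemma}\label{basic}
Let $\omega\ge0$ be integrable on $\D$.
\begin{enumerate}
\item[(i)] If $\omega$ is subharmonic, then $\int\omega\,|b_\lambda'|^2|b_\lambda|^{-1}\,dA\le2\,\B\omega(\lambda)$.
\item[(ii)] If $\omega$ is subharmonic, then $\B\omega(\lambda)\le\frac{p+2}2\,\B(|b_\lambda|^p\omega)(\lambda)$.
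\item[(iii)] $(1-r^2)\int_\T\B\omega(r\zeta)\,dm(\zeta)\to0$ as $r\to1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Composing with $b_\lambda$ reduces (i) and (ii) to $\lambda=0$. The circular means of $\omega$ increase with the radius, while $|z|^{-1}$ decreases and $|z|^p$ increases. Both claims now follow from Chebyshev's integral inequality, because $\int|z|^{-1}dA=2$ and $\int|z|^pdA=2/(p+2)$. The quantity in (iii) equals
\[
\int\omega(z)\,\frac{(1-r^2)^3(1+r^2|z|^2)}{(1-r^2|z|^2)^3}\,dA(z),
\]
and the kernel is at most $2$ and tends to $0$ pointwise.
\end{proof}

By (ii), multiplication by $z-\lambda$ is bounded below on $A^p$. Hence $(z-\lambda)M$ is closed whenever $M$ is. We shall use the two rational functions
\[
t_\lambda(z):=\frac{a^2z}{(z-\lambda)(1-\bar\lambda z)^2},\qquad k_\lambda(z):=\frac{a^3z}{(z-\lambda)(1-\bar\lambda z)^3}.
\]
Direct computation gives
\begin{equation}\label{kt}
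k_\lambda-t_\lambda=\frac{a^2\bar\lambda z}{(1-\bar\lambda z)^3},\qquad
|k_\lambda|\le a\,\frac{|b_\lambda'|^2}{|b_\lambda|},\qquad |t_\lambda|\le2\,\frac{|b_\lambda'|^2}{|b_\lambda|}.
\end{equation}

The next lemma does the job that the positivity of the biharmonic Green function does in \cite{DKSS2,ARS}, and that an operator inequality does in \cite{Shi1}.

\begin{Lemma}\label{key}
If $\omega\ge0$ is subharmonic and integrable on $\D$, then for every $\lambda\in\D$,
\[
\Re\int\omega\,t_\lambda\,dA\ \ge\ (1-|\lambda|)\,\B\omega(\lambda).
\]
\end{Lemma}

\begin{proof}
Dilating and mollifying $\omega$ produces smooth subharmonic functions on $\overline\D$ that are locally uniformly bounded in $\D$ and converge to $\omega$ in $L^1$. So we may assume that $\omega$ is smooth on $\overline\D$. Let $\Delta=\partial\bar\partial$ and
\[
V:=-\log|b_\lambda|^2-1+|b_\lambda|^2.
\]
Then $V\ge0$, and $V$ and its gradient vanish on $\T$. Moreover
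\[
(1-\lambda\bar z)\,\partial V=-(1-\lambda\bar z)(1-|b_\lambda|^2)\frac{b_\lambda'}{b_\lambda}=-\frac{a^2(1-|z|^2)}{(z-\lambda)(1-\bar\lambda z)^2}.
\]
Therefore, as distributions relative to $dA$,
\[
\Delta V=|b_\lambda'|^2-\delta_\lambda,\qquad \Delta\big[(1-\lambda\bar z)V\big]=t_\lambda-a\,\delta_\lambda.
\]
Green's formula has no boundary terms here, and it gives
\[
\B\omega(\lambda)=\omega(\lambda)+\int V\Delta\omega\,dA,\qquad
\int\omega\,t_\lambda\,dA=a\,\omega(\lambda)+\int(1-\lambda\bar z)V\Delta\omega\,dA.
\]
Both $a$ and $\Re(1-\lambda\bar z)$ are at least $1-|\lambda|$, and the lemma follows.
\end{proof}

\section{Wandering sets of invariant subspaces}\label{wand}

Let $M\subseteq A^p$ be invariant. Each coset of $zM$ in $M$ contains exactly one element of $W(M)$. By Theorem \ref{james}, a function $G\in M$ lies in $W(M)$ if and only if $\int G\dual K\,dA=0$ for all $K\in zM$.

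\subsection{Wandering vectors determine the subspace}

A wandering vector has least norm modulo $zM$. We first show that, near any point $\lambda$, it is also nearly minimal modulo $(z-\lambda)M$.

\begin{Proposition}\label{dom}
Let $G\in W(M)$, $F\in M$ and $\lambda\in\D$. If $F-G\in(z-\lambda)M$, then
\[
\B|G|^p(\lambda)\le4^p\,\B|F|^p(\lambda).
\]
In particular, $W(M)\cap(z-\lambda)M=\{0\}$.
\end{Proposition}

\begin{proof}
Both $(k_\lambda-t_\lambda)G$ and $k_\lambda(F-G)$ belong to $zM$. Hence
\[
\int|G|^pt_\lambda\,dA=\int|G|^pk_\lambda\,dA=\int G\dual F\,k_\lambda\,dA.
\]
Apply Lemma \ref{key} on the left. On the right, apply \eqref{kt}, H\"older's inequality and Lemma \ref{basic}(i). This gives
\[
(1-|\lambda|)\,\B|G|^p(\lambda)\le2a\,\big(\B|G|^p(\lambda)\big)^{1/q}\big(\B|F|^p(\lambda)\big)^{1/p},
\]
and $2a\le4(1-|\lambda|)$. The last assertion is the case $F=0$.
\end{proof}

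For $p=2$, a central tool of \cite{ARS} is the skew projection of $M$ onto $M\ominus zM$ along $(z-\lambda)M$. The next result is its nonlinear substitute. The proof is a Galerkin argument of the kind used for monotone operators \cite{Lions}.

\begin{Proposition}\label{exist}
For every $F\in M$ and $\lambda\in\D$, there is $G\in W(M)$ with $F-G\in(z-\lambda)M$.
\end{Proposition}

\begin{proof}
Put $Y=(z-\lambda)M$. Multiplication by $t_\lambda$ maps $Y$ continuously onto $zM$. So we need $H\in Y$ such that
\[
E(H,K):=\int(F+H)\dual\,t_\lambda K\,dA=0\qquad\text{for all }K\in Y.
\]
Write $G=F+H$. By Lemma \ref{key}, \eqref{kt} and Lemma \ref{basic}(i),
\begin{align*}
\Re E(H,H)&=\Re\int|G|^pt_\lambda\,dA-\Re\int G\dual F\,t_\lambda\,dA\\
&\ge(1-|\lambda|)\,\B|G|^p(\lambda)-4\big(\B|G|^p(\lambda)\big)^{1/q}\big(\B|F|^p(\lambda)\big)^{1/p}.
\end{align*}
Hence there is $R>0$ such that $\Re E(H,H)>0$ whenever $H\in Y$ and $\|H\|=R$.

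Choose increasing finite-dimensional subspaces $Y_n$ whose union is dense in $Y$. Fix an inner product on $Y_n$ and define a continuous map $\Phi:Y_n\to Y_n$ by $(K,\Phi(H))=E(H,K)$ for $K\in Y_n$. Suppose $\Phi$ has no zero with $\|H\|\le R$. By Brouwer's theorem, the map $H\mapsto-R\,\Phi(H)/\|\Phi(H)\|$ then has a fixed point. At that point $\|H\|=R$ and $\Re E(H,H)<0$, which is impossible. So there is $H_n\in Y_n$ with $\|H_n\|\le R$ and $E(H_n,K)=0$ for all $K\in Y_n$.

Along a subsequence, $H_n$ converges weakly to some $H\in Y$, and therefore pointwise. The functions $(F+H_n)\dual$ are bounded in $L^q$ and converge pointwise to $(F+H)\dual$, so they converge weakly in $L^q$. Thus $E(H,K)=0$ for $K\in\bigcup Y_n$, and by density for all $K\in Y$.
\end{proof}

We can now prove the main theorem.

\begin{Theorem}\label{main}
Let $1<p<\infty$, and let $M$ and $N$ be invariant subspaces of $A^p$, of any index. If $W(M)=W(N)$, then $M=N$.
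\end{Theorem}

\begin{proof}
Write $W$ for the common wandering set. We first assume that $N\subseteq M$. Let $\pi:M\to M/N$ be the quotient map, and let $T$ be the contraction that multiplication by $z$ induces on $M/N$.

\textit{Step 1: $T-\lambda$ is invertible for every $\lambda\in\D$.} Proposition \ref{exist} gives $M=W+(z-\lambda)M$. Since $W\subseteq N$, the operator $T-\lambda$ is onto. Now suppose that $H\in M$ and $(z-\lambda)H\in N$. By Proposition \ref{exist} applied to $N$,
\[
(z-\lambda)H=G+(z-\lambda)K\qquad\text{with }G\in W,\ K\in N.
\]
Then $G\in W(M)\cap(z-\lambda)M$, so $G=0$ by Proposition \ref{dom}. Hence $H=K\in N$, and $T-\lambda$ is one-to-one.

\textit{Step 2: an averaging identity.} By Step 1, $T^{-1}$ has spectral radius at most $1$. So for $\lambda\in\D$ we have absolutely convergent expansions
\[
k_\lambda(T):=a^3\,T(T-\lambda)^{-1}(1-\bar\lambda T)^{-3}=a^3\sum_{j\ge0}\lambda^jT^{-j}\sum_{n\ge0}\binom{n+2}{2}\bar\lambda^nT^n.
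\]
Averaging over $|\lambda|=r<1$ leaves only the terms with $j=n$. Thus
\begin{equation}\label{avg}
\int_\T k_{r\zeta}(T)\,dm(\zeta)=(1-r^2)^3\sum_{n\ge0}\binom{n+2}2r^{2n}\,I=I.
\end{equation}

\textit{Step 3: $N=M$.} Let $F\in M$, and let $\psi\in L^q$ satisfy $\int K\psi\,dA=0$ for all $K\in N$. Then $\psi$ defines a functional $\ell$ on $M/N$. Given $\lambda\in\D$, choose $G\in W$ with $F-G\in(z-\lambda)M$. Since $\pi G=0$,
\[
k_\lambda(T)\,\pi F=\pi\big(k_\lambda(F-G)\big).
\]
Put $H=(F-G)/b_\lambda\in M$. By \eqref{kt}, $|k_\lambda(F-G)|\le a|H||b_\lambda'|^2$. By Lemma \ref{basic}(ii), Minkowski's inequality and Proposition \ref{dom},
\[
\big(\B|H|^p(\lambda)\big)^{1/p}\le2\big(\B|F-G|^p(\lambda)\big)^{1/p}\le10\big(\B|F|^p(\lambda)\big)^{1/p}.
\]
H\"older's inequality now gives a bound in which $G$ no longer appears:
\[
|\ell(k_\lambda(T)\pi F)|\le10\,\big(a\,\B|F|^p(\lambda)\big)^{1/p}\big(a\,\B|\psi|^q(\lambda)\big)^{1/q}.
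\]
Average over $|\lambda|=r$, and use \eqref{avg} and H\"older's inequality once more:
\[
\Big|\int F\psi\,dA\Big|\le10\Big((1-r^2)\int_\T\B|F|^p(r\zeta)\,dm\Big)^{1/p}\Big((1-r^2)\int_\T\B|\psi|^q(r\zeta)\,dm\Big)^{1/q}.
\]
The right side tends to $0$ as $r\to1$, by Lemma \ref{basic}(iii). The Hahn-Banach theorem yields $F\in N$.

\textit{Step 4: the general case.} Let $L$ be the closure of $M+N$. It suffices to prove that $W(L)=W$, for then $M=L=N$ by Steps 1--3. If $G\in W$, then $G\dual$ annihilates $zM$ and $zN$, hence $zL$. So $W\subseteq W(L)$.

Conversely, let $G'\in W(L)$. We have $M=W+zM$, $N=W+zN$ and $W+W\subseteq M$. It follows that $W+zL$ contains $M+N$, so it is dense in $L$. Choose $G_n\in W$ with $\dist(G_n-G',zL)\to0$. Then
\[
\|G_n\|=\dist(G_n,zL)\to\dist(G',zL)=\|G'\|.
\]
A weak limit point $G\in M$ of $(G_n)$ satisfies $G-G'\in zL$ and $\|G\|\le\|G'\|$. By uniqueness of the element of least norm, $G'=G$. Thus $G'\in M$, and $G'$ is orthogonal to $zM$. That is, $G'\in W$.
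\end{proof}

\subsection{Consequences and corollaries}

Theorem \ref{main} comes with a way of rebuilding $M$ that refers only to the set $W(M)$.

\begin{Corollary}\label{rebuild}
Let $M\subseteq A^p$ be invariant and $W=W(M)$. Then $M$ is the smallest invariant subspace $N$ of $A^p$ that contains $W$ and obeys the following division rule:
\begin{equation}\label{div}
F\in N\ \text{ and }\ G\perp_pF\ \text{ for all }G\in W\quad\Longrightarrow\quad F/z\in N.
\end{equation}
\end{Corollary}

\begin{proof}
Write $F\in M$ as $G+zH$ with $G\in W$ and $H\in M$. Then $\int G\dual F\,dA=\|G\|^p$. So $F$ satisfies the orthogonality condition in \eqref{div} if and only if $F\in zM$. In particular, $M$ obeys \eqref{div}.

If $N\supseteq W$ obeys \eqref{div}, then so does $N\cap M$, and we may assume that $N\subseteq M$. In this case \eqref{div} says that $N\cap zM=zN$. Clearly $W\subseteq W(N)$. Given $G'\in W(N)$, let $G$ be the element of $W$ in the coset $G'+zM$. Then $G'-G\in N\cap zM=zN$, and both functions lie in $W(N)$, so $G'=G$. Hence $W(N)=W$, and Theorem \ref{main} gives $N=M$.
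\end{proof}

No division is needed when the wandering set happens to be linear. This is so for $p=2$ and for subspaces of index one, so the next corollary contains the two results of \cite{ARS} quoted in Section \ref{intro}, the second for $p>1$.

\begin{Corollary}\label{linear}
If $W(M)$ is a linear space, then $M=[W(M)]$.
\end{Corollary}

\begin{proof}
Let $W=W(M)$ and $N=[W]$. The space $W$ is closed, and $\|G\|\le\|G+zH\|$ for $G\in W$ and $H\in N$. So $W+zN$ is closed. It is also invariant, and therefore equals $N$. It follows that $N\cap zM=zN$, which is \eqref{div}.
\end{proof}

In $H^p$, passing to a smaller invariant subspace strictly increases the distance to $1$, provided that distance is less than $1$ \cite[Corollary 3.5]{BCFKMM}. In $A^p$ the comparison takes the following form.

\begin{Corollary}\label{strict}
Let $N\subsetneq M$ be invariant subspaces of $A^p$ with $N+zM=M$. Then there is $F\in N$ such that $\dist(F,zM)<\dist(F,zN)$.
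\end{Corollary}

\begin{proof}
Otherwise the two distances agree on $N$, so $W(N)\subseteq W(M)$. Every coset of $zM$ in $M$ meets $N$, and hence meets $W(N)$. Therefore $W(N)=W(M)$, contrary to Theorem \ref{main}.
\end{proof}

\section{Metric projections of $1$ onto invariant subspaces}\label{proj}

We now show that the metric projection of $1$ can have extra zeros. A related phenomenon is known in $\ell^p_A$ \cite{CRS}. The method here is to choose an approximate projection first and the subspace afterwards.

Suppose $g=-2v/p$ with $v$ fixed and $p$ large. Then $g\,(1-g)\dual$ is close to $-\frac2p\mu(v)$, where
\[
\mu(w):=w\,e^{2\Re w}.
\]
For $g$ to be a projection with a superfluous zero at $\beta$, this density should annihilate functions with a simple pole at $\beta$. We shall arrange this up to a small error and a positive multiple of $m$. The multiple of $m$ will then be supplied by zeros placed near $\T$.

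\subsection{An approximate orthogonality relation}

For $\beta\in(0,1)$, let $\mathcal A$ be the set of functions in the disk algebra that vanish at $\beta$. Let
\[
\HH:=\{u=U/b_\beta:\ U\in H^2\},
\]
a Hilbert space under the norm $\|\cdot\|_\T$ of $L^2(m)$. With $C$ depending only on $\beta$, every $u\in\HH$ satisfies
\begin{equation}\label{means}
\int_\T|u(r\zeta)|\,dm\le C\|u\|_\T\quad\Big(r\ge\frac{1+\beta}2\Big),\qquad\int|z|^n|u|\,dA\le\frac{C\|u\|_\T}{n+1}\quad(n\ge0).
\end{equation}
For $v\in\mathcal A$ and $\rho\in L^2(m)$, define functionals on $\HH$ by
\[
\Lambda_v(u):=\int\mu(v)\,u\,dA,\qquad I_\rho(u):=\int_\T\rho\,u\,dm.
\]
By \eqref{means}, the map $v\mapsto\Lambda_v$ is continuous from the uniform norm to $\HH^*$.

\begin{Lemma}\label{seed}
There are $\beta\in(0,1)$, $v\in\mathcal A$ and $c>0$ such that $\Re\Lambda_v(u)\le-c\int_\T u\,dm$ for every $u\in\HH$ that is nonnegative on $\T$.
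\end{Lemma}

\begin{proof}
Let $s=(1+z)/(1-z)$ and $\beta=(1-\delta)/(1+\delta)$, where $0<\delta<1$. Then $b_\beta=(1-\delta s)/(1+\delta s)$. If $u\in\HH$ is real on $\T$, then $|z-\beta|^2u$ is a real element of $\bar zH^2$, and hence a trigonometric polynomial of degree at most one. In terms of $s$,
\[
u=\frac{\alpha_0+\alpha_1(-is)+\alpha_2(-is)^2}{1-\delta^2s^2},\qquad\alpha_j\in\mathbb R.
\]
Such a function is nonnegative on $\T$ exactly when $\alpha_0,\alpha_2\ge0$ and $\alpha_1^2\le4\alpha_0\alpha_2$.

Take $v=fb_\beta$, where $f=-2+\varepsilon s^{i}$ and $\varepsilon>0$ is small. Note that $|s^i|\le e^{\pi/2}$. Then $\Re\Lambda_v(u)=\sum\alpha_jL_j$, where
\[
L_j:=\Re\int\frac{f\,e^{2\Re v}}{(1+\delta s)^2}\,(-is)^j\,dA.
\]
We claim that $L_0<0$, $L_2<0$ and $L_1^2<L_0L_2$ for suitable $\varepsilon$ and $\delta$.

Fix $\varepsilon$ and let $\delta\to0$. We have $|1+\delta s|\ge\max(1,\delta|s|)$, and $s$ is integrable on $\D$. Hence $L_1=O(1)$, and $L_0\to\int\Re f\,e^{2\Re f}dA<0$. To estimate $L_2$, write $s=e^{t+i\theta}$ with $|\theta|<\pi/2$, so that
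\[
dA=\frac{4|s|^2}{\pi|1+s|^4}\,dt\,d\theta.
\]
The regions $|s|\le1$ and $|s|\ge1/\delta$ contribute $O(1)$. In between, we replace $v$ by $f$, $1+\delta s$ by $1$, and $|1+s|$ by $|s|$. The resulting error is $O\big(\int_0^{\log(1/\delta)}(\delta e^t+e^{-t})\,dt\big)=O(1)$. Thus
\[
L_2=-\frac4\pi\Re\int_0^{\log(1/\delta)}\int_{-\pi/2}^{\pi/2}\mu\big(-2+\varepsilon e^{-\theta}e^{it}\big)\,e^{2i\theta}\,d\theta\,dt+O(1).
\]
The integrand is $2\pi$-periodic in $t$. Since $\partial\bar\partial\mu(w)=(1+w)e^{2\Re w}$, the mean of $\mu$ on the circle $|w+2|=R$ is $-e^{-4}(2+R^2)+O(R^4)$. Also
\[
\int_{-\pi/2}^{\pi/2}\cos2\theta\,d\theta=0,\qquad\int_{-\pi/2}^{\pi/2}e^{-2\theta}\cos2\theta\,d\theta=-\frac{\sinh\pi}2.
\]
Consequently
\[
L_2=-\Big(\frac{2\sinh\pi}{\pi e^4}\,\varepsilon^2+O(\varepsilon^4)\Big)\log\frac1\delta+O(1).
\]
For small fixed $\varepsilon$ this tends to $-\infty$, which proves the claim.

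Fix such $\varepsilon$ and $\delta$. By dominated convergence, the three strict inequalities persist when $f(z)$ is replaced by $f(rz)$ with $r<1$ close to $1$. After this replacement $v\in\mathcal A$. The inequalities give $\sum\alpha_jL_j<0$ for every nonzero nonnegative $u$. The nonnegative $u$ with $\int_\T u\,dm=1$ form a compact set, so the constant $c$ exists.
\end{proof}

From now on $\beta$ and $c$ are those of Lemma \ref{seed}. Let $\mathcal K$ be the norm closure of $\{\Lambda_v:v\in\mathcal A\}$ in $\HH^*$. The next lemma says that rapid oscillations of $v$ near $\T$ can imitate any boundary density with nonnegative real part. The oscillations are added one at a time and are nearly orthogonal to each other, a device familiar from Aleksandrov's construction of inner functions \cite{Al}.

\begin{Lemma}\label{layers}
If $\rho\in L^2(m)$ and $\Re\rho\ge0$, then $\mathcal K+I_\rho\subseteq\mathcal K$.
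\end{Lemma}

\begin{proof}
\textit{Step 1: a profile.} Fix $\tau>0$. Choose a closed arc $\Gamma\subset\T\setminus\{1\}$ of positive length on which $\Im\frac{1+w}{1-w}<-\tau$. Let $\kappa_1,\kappa_2\ge0$ be smooth functions on $\T$ with mean $1$, where $\kappa_1$ is supported in a very short arc around $1$ and $\kappa_2$ vanishes exactly on $\Gamma$. For small $\varepsilon>0$ put
\[
\Theta(w):=1-\int_\T\frac{\zeta+w}{\zeta-w}\big((1-\varepsilon)\kappa_1+\varepsilon\kappa_2\big)(\zeta)\,dm(\zeta).
\]
Then $\Theta$ is analytic in $\D$ and smooth on $\overline\D$, with $\Theta(0)=0$ and $\Im\Theta>\tau$ on $\Gamma$. Also $\Re\Theta\le1$, with equality exactly on $\Gamma$. Harnack's inequality gives
\begin{equation}\label{harnack}
1-\Re\Theta(w)\ge\tfrac12(1-|w|).
\end{equation}
So the outward normal derivative $d$ of $\Re\Theta$ is at least $1/2$ on $\Gamma$. The number
\[
\gamma:=\int_\Gamma\frac{\Theta}{d}\,dm
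\]
satisfies $\Im\gamma>\tau\Re\gamma>0$.

\textit{Step 2: one oscillation.} Let $v\in\mathcal A$, let $\rho>0$ be smooth on $\T$, and let $0<\eta<1$. We construct $v_n\in\mathcal A$ such that
\begin{equation}\label{one}
\limsup_{n\to\infty}\|\Lambda_{v_n}-\Lambda_v\|\le C_0\|\rho\|_\infty,\qquad\Lambda_{v_n}-\Lambda_v\to I_{\rho'}\ \text{ weakly},\qquad|\rho'-\gamma\rho|\le C_0\,\eta\,\rho.
\end{equation}
Here $C_0$ denotes constants that depend only on $\Theta$ and $\beta$. The constants implicit in $O(\cdot)$ may also depend on $v$, $\rho$ and $\eta$.

Choose $E$ in the disk algebra with $e^{2\Re E}=\rho$ on $\T$. By Runge's theorem there are polynomials $Y$ with $Y(0)=0$ that are arbitrarily close to $1$ on $\Gamma$. Choose one for which
\[
y(z,w):=v(z)+\big(E(z)-v(z)\big)Y(w)
\]
satisfies $|y(z,w)-E(z)|<\eta$ on $\overline\D\times\Gamma$. The same inequality then holds on $\overline\D\times\Omega$, for some relatively open set $\Omega\subset\overline\D$ with $\Gamma\subset\Omega\subset\{|w|>1/2\}$. Outside $\Omega$ we have $\Re\Theta\le1-\sigma$ for some $\sigma\in(0,1)$. Put $x=\frac12\log n$ and
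\[
v_n(z):=x\,\Theta(z^n)+y(z,z^n)-c_n,
\]
where the constant $c_n=O(x\beta^n)$ is chosen so that $v_n(\beta)=0$.

Consider first the points with $z^n\notin\Omega$. There both $v$ and $v_n$ have modulus $O(x)$ and real part at most $(1-\sigma)x+O(1)$. Also $|v_n-v|=O\big(x(|z|^n+\beta^n)\big)$. By the mean value inequality,
\[
|\mu(v_n)-\mu(v)|=O\big(x^2n^{1-\sigma}(|z|^n+\beta^n)\big).
\]
By \eqref{means}, these points contribute $o(1)$ to $\Lambda_{v_n}-\Lambda_v$ in norm.

The remaining points satisfy $|z|^n>1/2$. So $\mu(v)$ contributes $o(1)$ in norm there as well, while
\begin{equation}\label{layer}
\mu(v_n)=nx\,\big(\Theta(z^n)+o(1)\big)\,e^{-2x(1-\Re\Theta(z^n))}\,e^{2\Re y(z,z^n)}
\end{equation}
uniformly. By \eqref{harnack} and the maximum principle for $\Re E$, the modulus of \eqref{layer} is at most $C_0\|\rho\|_\infty\,nx\,e^{-x(1-|z|^n)}$ for large $n$. In the coordinates $z=r\zeta$ and $\varrho=r^n$,
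\[
dA=\frac{2r^2}{n\varrho}\,d\varrho\,dm(\zeta),\qquad\int_{1/2}^1x\,e^{-x(1-\varrho)}\,d\varrho\le1.
\]
Together with \eqref{means}, this proves the first assertion of \eqref{one}.

In view of this bound, it is enough to test weak convergence on $u=U/b_\beta$ with $U$ a polynomial. The integral in $\varrho$ concentrates at $\varrho=1$. So uniform continuity and \eqref{layer} give
\[
(\Lambda_{v_n}-\Lambda_v)(u)=\int_\T D_n(\zeta^n)\,\Theta(\zeta^n)\,e^{2\Re y(\zeta,\zeta^n)}\,u(\zeta)\,dm(\zeta)+o(1),
\]
where
\[
D_n(w):=\int_{1/2}^12x\,e^{-2x(1-\Re\Theta(\varrho w))}\,\mathbf 1_\Omega(\varrho w)\,d\varrho.
\]
By \eqref{harnack}, $0\le D_n\le2$. Moreover $D_n\to0$ on $\T\setminus\Gamma$, and the substitution $t=x(1-\varrho)$ shows that $D_n\to1/d$ on $\Gamma$. Since $\zeta\mapsto\zeta^n$ preserves $m$, we may replace $D_n$ by its limit $D=\mathbf 1_\Gamma/d$. For every continuous function $h$ on $\T^2$,
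\[
\int_\T D(\zeta^n)h(\zeta,\zeta^n)\,dm(\zeta)\to\int_\T\int_\T D(w)h(\zeta,w)\,dm(w)\,dm(\zeta),
\]
as one sees by approximating $D$ and $h$ by trigonometric polynomials. This proves the weak convergence in \eqref{one}, with
\[
\rho'(\zeta)=\int_\Gamma\frac{\Theta(w)}{d(w)}\,e^{2\Re y(\zeta,w)}\,dm(w).
\]
The last assertion of \eqref{one} follows from $|y-E|<\eta$.

\textit{Step 3: many oscillations.} Keep $v$ and $\rho$, and let $J$ be a large integer. Starting from $v^{(0)}=v$, we choose $v^{(1)},\dots,v^{(J)}\in\mathcal A$ in turn, and we write
\[
e_j:=\Lambda_{v^{(j)}}-\Lambda_v-\tfrac jJ\,I_{\gamma\rho}.
\]
Given $v^{(j)}$, apply Step 2 to $v^{(j)}$ and $\rho/J$, and let $v^{(j+1)}$ be one of the resulting functions $v_n$. By \eqref{one}, for large $n$ we have $\|e_{j+1}-e_j\|\le C_1/J$, where $C_1$ depends only on $\Theta$, $\beta$ and $\rho$. The weak limit of $e_{j+1}-e_j$ as $n\to\infty$ has norm at most $C_1\eta$. Since $\HH^*$ is a Hilbert space, taking first $\eta$ small and then $n$ large gives
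\[
\|e_{j+1}\|^2\le\|e_j\|^2+(C_1^2+1)/J^2.
\]
Hence $\|e_J\|^2\le(C_1^2+1)/J$. Letting $J\to\infty$ gives $\Lambda_v+I_{\gamma\rho}\in\mathcal K$. As $v$ was arbitrary, $\mathcal K+I_{\gamma\rho}\subseteq\mathcal K$.

\textit{Step 4: conclusion.} The profile $\overline{\Theta(\bar w)}$ gives the same result with $\bar\gamma$ in place of $\gamma$. Now let $\rho$ be smooth and complex, with $\Re\rho>0$. If $\tau$ is large enough, then $\rho=\gamma\rho_++\bar\gamma\rho_-$ with
\[
\rho_\pm=\frac12\Big(\frac{\Re\rho}{\Re\gamma}\pm\frac{\Im\rho}{\Im\gamma}\Big)>0.
\]
So the lemma holds for such $\rho$. The general case follows by approximation in $L^2(m)$.
\end{proof}

\begin{Proposition}\label{approx}
For every $\varepsilon>0$ there is a polynomial $v$, with $v(\beta)=0$ and with no zeros on $\T\cup\{0\}$, such that $\|\Lambda_v+I_c\|<\varepsilon c$.
\end{Proposition}

\begin{proof}
Let $v_0$ be the function from Lemma \ref{seed}, and put $\ell=-\Lambda_{v_0}-I_c$. We claim that $\ell$ lies in the closure of the convex cone $\{I_\rho:\Re\rho\ge0\}$. If not, there is $u\in\HH$ with
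\[
\Re\ell(u)<0\le\Re I_\rho(u)\qquad\text{whenever }\Re\rho\ge0.
\]
The second inequality forces $u\ge0$ on $\T$, and then the first contradicts Lemma \ref{seed}.

By Lemma \ref{layers}, $-I_c=\Lambda_{v_0}+\ell$ belongs to $\mathcal K$. So the desired inequality holds for some $v\in\mathcal A$. It survives when $v/(z-\beta)$ is replaced by a uniformly close polynomial. After adding a small constant, this polynomial has no zeros on $\T\cup\{0\}$.
\end{proof}

\subsection{Extra zeros}

For a finite set $Z\subset\D\setminus\{0\}$ with multiplicities, let $M_Z$ be the subspace of functions in $A^p$ that vanish on $Z$. It has index one. By Corollary \ref{linear}, $M_Z=[G]$ for a unit vector $G\in W(M_Z)$, so the zero set of $G$ is exactly $Z$. Also $\int|G|^pz^n\,dA=0$ for $n\ge1$, which means that $G$ is $A^p$-inner. It is the canonical divisor of \cite{DKSS1}.

In the proof below, many zeros close to $\T$ add a boundary term to the limiting extremal problem. This is analogous to the ``strange term'' of Cioranescu and Murat \cite{CM}.

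\begin{Theorem}\label{extra}
There is $p_0<\infty$ with the following property. For every $p\ge p_0$ there is a finite set $Z\subset\D\setminus\{0\}$, with multiplicities, such that the metric projection $g^*$ of $1$ onto $M_Z=[G]$ is not identically zero and $g^*/G$ has a zero in $\D$. In particular, $g^*$ is not $G$ times a cyclic vector, and $[g^*]\ne M_Z$.
\end{Theorem}

\begin{proof}
By Rouch\'e's theorem we can fix $\varepsilon>0$ so small that every $U\in H^2$ with $\|U-b_\beta\|_\T\le2\varepsilon$ is not identically zero and has a zero in $\D$. Take $v$ from Proposition \ref{approx} and put
\[
g=-\frac{2v}p,\qquad h=1-g,\qquad\nu=\frac{2c}p.
\]
As $p\to\infty$, we have $h\dual\to e^{2\Re v}$ uniformly on $\overline\D$. By \eqref{means}, there is $p_0\ge2$ such that for all $p\ge p_0$,
\begin{equation}\label{EL}
\Big|\int h\dual g\,u\,dA-\nu\int_\T u\,dm\Big|\le\varepsilon\nu\|u\|_\T\qquad(u\in\HH).
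\end{equation}
Fix such a $p$.

\textit{Step 1: the subspaces.} Let $B$ be the finite Blaschke product formed from the zeros of $g$ in $\D$. Put
\[
g_n:=g+A_nz^nB,\qquad\text{where }A_n>0\text{ and }A_n^p\int|z|^{np}\,dA=\nu.
\]
Then $A_n\to\infty$, while $A_nz^n\to0$ locally uniformly in $\D$. For large $n$, the function $g_n/b_\beta$ is analytic on $\overline\D$ and has no zeros on $\T\cup\{0\}$. If $Z_n$ is its zero set in $\D$, then $M_{Z_n}=(g_n/b_\beta)A^p$. Write the metric projection of $1$ onto $M_{Z_n}$ as
\[
g_n^*=g_nU_n/b_\beta,\qquad U_n\in A^p.
\]
We must show that, for some large $n$, the function $U_n$ has a zero in $\D$ without vanishing identically.

We have $\|g_n^*\|\le2$, and $g_n\to g$ locally uniformly. The maximum principle, applied on circles that avoid the zeros of $g$, shows that $(U_n)$ is locally bounded. We pass to a subsequence along which $U_n\to U$ locally uniformly, and we put $u=U/b_\beta$.

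\textit{Step 2: an upper bound.} Since $g_n\in M_{Z_n}$, we have $\|1-g_n^*\|\le\|h-A_nz^nB\|$. For $R<1$, use uniform convergence on $|z|\le R$ and Minkowski's inequality on $|z|>R$. Letting $R\to1$ gives
\[
\limsup_{n\to\infty}\|1-g_n^*\|^p\le\|h\|^p+\nu.
\]

\textit{Step 3: a lower bound.} Fix $t,R\in(0,1)$. On the annulus $S_n=\{t<|z|^n<1\}$ we have $|g_n^*|\ge(1-o(1))A_n|z|^n|U_n|$. The circular means of $|U_n|^p$ increase with the radius, so
\[
\liminf_{n\to\infty}\int_{S_n}|g_n^*|^p\,dA\ge\nu(1-t^p)\int_\T|U(R\zeta)|^p\,dm.
\]
The area of $S_n$ tends to $0$, so the same bound holds with $1-g_n^*$ in place of $g_n^*$. On $|z|\le R$ we have $g_n^*\to gu$ uniformly. Add the two contributions, compare with Step 2, and let $t\to0$ and $R\to1$. We find that $U\in H^p\subseteq H^2$ and
\begin{equation}\label{energy}
\|1-gu\|^p+\nu\int_\T|u|^p\,dm\le\|h\|^p+\nu.
\end{equation}

\textit{Step 4: the limit is close to $g$.} By convexity, and because $p\ge2$,
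\begin{gather*}
|1-gu|^p\ge|h|^p-p\Re\big(h\dual g\,(u-1)\big),\\
|u|^p-1\ge\tfrac p2\big(|u|^2-1\big)=p\Re(u-1)+\tfrac p2|u-1|^2.
\end{gather*}
Insert these in \eqref{energy}, and apply \eqref{EL} to $u-1\in\HH$:
\[
\frac\nu2\|u-1\|_\T^2\le\Re\Big(\int h\dual g\,(u-1)\,dA-\nu\int_\T(u-1)\,dm\Big)\le\varepsilon\nu\|u-1\|_\T.
\]
Thus $\|U-b_\beta\|_\T=\|u-1\|_\T\le2\varepsilon$. By the choice of $\varepsilon$, the function $U$ is not identically zero and has a zero in $\D$. By Hurwitz's theorem the same is true of $U_n$ for all large $n$ in our subsequence.
\end{proof}

Two further properties of $H^p$ are therefore lost in $A^p$: the strict monotonicity of the distance to $1$, and the escape of the zeros of optimal polynomial approximants from compact sets \cite[Corollary 3.5 and Proposition 4.6]{BCFKMM}. The $n$-th \textit{optimal polynomial approximant} to $1/f$ in $A^p$ is the polynomial $q_n$ of degree at most $n$ that minimizes $\|1-q_nf\|$.

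\begin{Corollary}
Let $p\ge p_0$.
\begin{enumerate}
\item[(i)] There are invariant subspaces $N\subsetneq M$ of finite codimension in $A^p$ with $\dist(1,N)=\dist(1,M)<1$.
\item[(ii)] There is a polynomial $f$ with $f(0)\ne0$ whose optimal polynomial approximants $q_n$ in $A^p$ have, for all large $n$, zeros $z_n$ that converge to a point of $\D$.
\end{enumerate}
\end{Corollary}

\begin{proof}
For (i), take $M=M_Z$ from Theorem \ref{extra}, and obtain $N$ by adding the extra zero of $g^*$ to $Z$. Then $g^*\in N$, so the two distances agree. They are less than $1$ because the metric projection is unique and $g^*\ne0$.

For (ii), let $f$ be a polynomial whose zero set is $Z$, so that $[f]=M_Z$. Then $(q_nf)$ is a minimizing sequence for $\dist(1,M_Z)$, and uniform convexity gives $q_nf\to g^*$ in $A^p$. Hence $q_n\to g^*/f$ locally uniformly, and Hurwitz's theorem applies.
\end{proof}

\section{Concluding Remarks and Open Questions}\label{concl}

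\begin{Remark}[Is division needed?]
For $p\ne2$ and index at least two, we have not decided whether the rule \eqref{div} can be dropped from Corollary \ref{rebuild}, that is, whether $M=[W(M)]$ always holds. By that corollary, this is the same as asking whether $[W(M)]\cap zM=z[W(M)]$. The difficulty is that the span of a nonlinear set may generate a subspace of larger index than $M$.
\end{Remark}

\begin{Remark}[The range of $p$]
The proof of Theorem \ref{extra} gives no explicit value of $p_0$, and it says nothing about $p<p_0$. For $p=2$, the projection of $1$ onto $[G]$ is $\overline{G(0)}G$. We do not know the set of exponents for which the guess in \cite[Remark 5.5]{BCFKMM} is correct. In particular, does it contain an interval around $2$?
\end{Remark}

\begin{Remark}[Comparison with Hardy spaces]
Lemma \ref{seed} is the step that has no analogue in $H^p$. The Poisson kernel $P_\beta$ belongs to $\HH$ and is positive on $\T$, and $\Re\mu(w)\ge\Re w$ for all $w$. So $\Re\int_\T\mu(v)P_\beta\,dm\ge\Re v(\beta)=0$ for every $v\in\mathcal A$. In the Bergman space the integral runs over $\D$, where the meromorphic extension of $P_\beta$ is no longer real.
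\end{Remark}

\begin{Remark}[Weights]
Let $w\ge0$ be integrable on $\D$, with $\log w$ subharmonic and $w\not\equiv0$. Then $|F|^pw$ is subharmonic for every analytic $F$, so Lemmas \ref{basic} and \ref{key} apply to it. Point evaluations are also bounded on the corresponding weighted space. The proofs in Section \ref{wand} therefore remain valid with $w\,dA$ in place of $dA$. This covers the weights $(1-|z|^2)^\alpha$ with $-1<\alpha\le0$. For $p=2$ the theorem is known up to $\alpha=1$ \cite{Shi2}. It would be good to know whether Theorem \ref{main} extends to $0<\alpha\le1$ for every $p$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{Ab} A. Abkar, A Beurling-type theorem in Bergman spaces, \textit{Turkish J. Math.} 35 (2011), 711--716.

\bibitem{Al} A. B. Aleksandrov, The existence of inner functions in the ball, \textit{Mat. Sb.} 118 (1982), 147--163.

\bibitem{ARS} A. Aleman, S. Richter and C. Sundberg, Beurling's theorem for the Bergman space, \textit{Acta Math.} 177 (1996), 275--310.

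\bibitem{ABFP} C. Apostol, H. Bercovici, C. Foias and C. Pearcy, Invariant subspaces, dilation theory, and the structure of the predual of a dual algebra, \textit{J. Funct. Anal.} 63 (1985), 369--404.

\bibitem{BCFKMM} C. B\'en\'eteau, R. Cheng, C. Felder, D. Khavinson, M. Manolaki and K. Maronikolakis, Metric projections, zeros of optimal polynomial approximants, and some extremal problems in Hardy spaces, arXiv:2511.08000 (2025).

\bibitem{CRS} R. Cheng, W. T. Ross and D. Seco, Zeros of optimal polynomial approximants in $\ell^p_A$, \textit{Adv. Math.} 404 (2022), 108396.

\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in \textit{Nonlinear Partial Differential Equations and Their Applications, Coll\`ege de France Seminar}, Vol. II, Pitman, 1982, 98--138.

\bibitem{DKSS1} P. Duren, D. Khavinson, H. S. Shapiro and C. Sundberg, Contractive zero-divisors in Bergman spaces, \textit{Pacific J. Math.} 157 (1993), 37--56.

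\bibitem{DKSS2} P. Duren, D. Khavinson, H. S. Shapiro and C. Sundberg, Invariant subspaces in Bergman spaces and the biharmonic equation, \textit{Michigan Math. J.} 41 (1994), 247--259.

\bibitem{Hed} H. Hedenmalm, A factorization theorem for square area-integrable analytic functions, \textit{J. Reine Angew. Math.} 422 (1991), 45--68.

\bibitem{HRS} H. Hedenmalm, S. Richter and K. Seip, Interpolating sequences and invariant subspaces of given index in the Bergman spaces, \textit{J. Reine Angew. Math.} 477 (1996), 13--30.

\bibitem{Jam} R. C. James, Orthogonality and linear functionals in normed linear spaces, \textit{Trans. Amer. Math. Soc.} 61 (1947), 265--292.

\bibitem{LXY} Z. Lin, S. Xu and T. Yu, The critical value for the Beurling-type theorem in weighted Bergman spaces, arXiv:2609.36723 (2026).

\bibitem{Lions} J.-L. Lions, \textit{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, Paris, 1969.

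\bibitem{MR} S. McCullough and S. Richter, Bergman-type reproducing kernels, contractive divisors, and dilations, \textit{J. Funct. Anal.} 190 (2002), 447--480.

\bibitem{Shi1} S. Shimorin, Wold-type decompositions and wandering subspaces for operators close to isometries, \textit{J. Reine Angew. Math.} 531 (2001), 147--189.

\bibitem{Shi2} S. Shimorin, On Beurling-type theorems in weighted $\ell^2$ and Bergman spaces, \textit{Proc. Amer. Math. Soc.} 131 (2003), 1777--1787.

\end{thebibliography}

\end{document}
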